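\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\irreg}{\operatorname{irreg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the tight lower bound\\ for Szemer\'edi's regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fox and Lov\'asz that a vertex partition with irregularity at most $\epsilon|V|^2$ may need a number of parts which is a tower of twos of height $\Omega(\epsilon^{-2})$.
\end{abstract}

\section{Introduction}

The regularity lemma of Szemer\'edi \cite{Sz} divides the vertices of an arbitrary graph into boundedly many parts, between which the edges are for the most part evenly spread. It is used throughout combinatorics, and its applications inherit its bound on the number of parts. This note concerns the reason that bound must be so large.

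We work with the formulation of Lov\'asz and Szegedy \cite{LS}. Given vertex sets $X,Y$ in a graph $G=(V,E)$, write $e(X,Y)$ for the number of adjacent pairs in $X\times Y$, and put $d(X,Y)=e(X,Y)/(|X||Y|)$. The \emph{irregularity} of $X,Y$, and that of a partition $\mathscr{P}$ of $V$, are
\[
\irreg(X,Y)=\max_{A\subset X,\,B\subset Y}\bigl|e(A,B)-|A||B|d(X,Y)\bigr|,
\qquad
\irreg(\mathscr{P})=\sum_{X,Y\in\mathscr{P}}\irreg(X,Y).
\]
Let $M(\epsilon)$ be the least number such that every graph has a partition $\mathscr{P}$ with $|\mathscr{P}|\le M(\epsilon)$ and $\irreg(\mathscr{P})\le\epsilon|V|^2$. The regularity lemma asserts that $M(\epsilon)$ is finite. Its usual proof gives $M(\epsilon)\le T(O(\epsilon^{-2}))$, where $T(1)=2$ and $T(j+1)=2^{T(j)}$.

Gowers \cite{Go} was the first to prove that a tower is needed, with height a small power of $1/\epsilon$, and he asked for the true height. Conlon and Fox \cite{CF} found the dependence on the proportion of irregular pairs. Moshkovitz and Shapira \cite{MS} found a short inductive proof of Gowers' theorem, again with a small exponent. For $M(\epsilon)$, the question was answered by Fox and Lov\'asz \cite{FL}, whose argument is the only one we know of that reaches height $\Omega(\epsilon^{-2})$. We give a new proof of their theorem.

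\begin{theorem}[Fox and Lov\'asz]\label{main}
There is an absolute constant $c>0$ such that $M(\epsilon)\ge T(\lceil c\epsilon^{-2}\rceil)$ for all $0<\epsilon<1/4$.
\end{theorem}

We obtain $c=2^{-52}$, where \cite{FL} has $10^{-26}$. The only outside tools are the Cauchy--Schwarz inequality and one application of Hoeffding's inequality.

A vertex of our graph is a sequence $x=(x_0,\ldots,x_n)$ in which each $x_j$ with $j\ge1$ is a $\pm1$-valued function on the set of possible $(j-1)$th coordinates. Two vertices $x,y$ define a walk with steps $\frac12(x_j(y_{j-1})+y_j(x_{j-1}))$, and they are adjacent if it reaches $L$ before $-L$, where $L$ has order $1/\epsilon$. Given a partition of small irregularity, we split its parts according to the coordinate $x_0$ and pick two random vertices from the same piece. Let $q_r$ be the probability that they differ in one of the coordinates $0,\ldots,r$. We compare their neighborhoods using a single test function, built from the first coordinate in which they differ, and find that
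\[
q_r\left(\tfrac14-2q_{r-1}\right)\le \tfrac1{128}
\]
for all $r$ up to a constant multiple of $\epsilon^{-2}$. Thus $q_r\le1/16$ throughout this range, which forces the partition to have many parts.

Several of the ingredients come from earlier work. The hierarchy of exponentially growing levels is due to Gowers \cite{Go}, and induction along it is the method of \cite{Go,MS}. From Fox and Lov\'asz \cite{FL} we take three ideas: the densities should follow a random walk that freezes at the boundary, later levels are negligible because they are quasirandom, and irregularity must be collected from all levels together. Linear codes are used in the arithmetic lower bounds of Green \cite{Gr} and of Hosseini, Lovett, Moshkovitz and Shapira \cite{HLMS}. The latter authors also consider the first level at which a subspace is nontrivial, and treat the earlier and later levels separately. Increments that are visible in the degrees of vertices appear in the work of Garbe and Hladk\'y \cite{GH}.

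What is new is the form of the steps and the test with a random pair of vertices. The inequality for $q_r$ replaces the main analysis of \cite{FL}, which colors the vertices at each level, sorts the parts into three types, and has separate arguments for gradual and for sudden splitting. We also need no singular value estimates, and no random rounding of a weighted graph.

\medskip
\noindent{\bf Organization.} The graph is defined in Section \ref{construction}. Section \ref{distribution} shows that the late steps of the walk are evenly distributed, and Section \ref{lower} proves Theorem \ref{main}. We close by observing that the same proof applies when only degrees are required to be regular.

\section{Construction}\label{construction}

We begin with a standard random linear code; compare \cite[Claim 2.1]{HLMS}.

\begin{lemma}\label{code}
Let $\Omega$ be a set of size $k=8m$, where $m\ge64$ is an integer. There is a set $\Omega'$ of $2^m$ functions from $\Omega$ to $\{-1,1\}$ with the following properties.
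\begin{enumerate}
\item Any two functions in $\Omega'$ differ on at least a quarter of $\Omega$.
\item If $w\in\Omega'$ is uniformly random, then $\E[w(u)]=0$ and $\E[w(u)w(u')]=0$ for all distinct $u,u'\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose vectors $b_u\in\mathbb{F}_2^m$, for $u\in\Omega$, independently and uniformly. Hoeffding's inequality \cite{Ho} says that $k$ fair coins show at most $k/2-\lambda$ heads with probability at most $e^{-2\lambda^2/k}$. So for a fixed nonzero $z\in\mathbb{F}_2^m$, the probability that $z\cdot b_u=1$ for fewer than $k/4$ elements $u$ is at most $e^{-m}$. The probability that some $b_u$ is zero or two of them coincide is at most $k^22^{-m}$. Since $2^me^{-m}+k^22^{-m}<1$, we can fix the vectors so that none of these events occurs. The functions $u\mapsto(-1)^{z\cdot b_u}$, for $z\in\mathbb{F}_2^m$, then have both properties.
\end{proof}

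Assume for now that $\epsilon\le2^{-25}$, and set
\[
\ell=\lfloor2^{-25}/\epsilon\rfloor,\qquad s=\ell^2,\qquad L=16\ell,\qquad n=2^{13}L^3.
\]
Then $s\ge2^{-52}\epsilon^{-2}$ and $L\epsilon\le2^{-21}$. Let $k_0=2^9$ and $k_j=2^{k_{j-1}/8}$, and note that $k_j\ge k_{j-1}^6$. Let $\Omega_0$ be a set of size $k_0$, and obtain $\Omega_j$ by applying Lemma \ref{code} to $\Omega_{j-1}$. Thus $\Omega_j$ consists of $k_j$ functions on $\Omega_{j-1}$. The vertex set is
\[
V=\Omega_0\times\Omega_1\times\cdots\times\Omega_n.
\]
For $x,y\in V$, put $W_0(x,y)=0$ and, for $1\le j\le n$,
\begin{equation}\label{walk}
W_j(x,y)=W_{j-1}(x,y)+a_j(x,y)\,\frac{x_j(y_{j-1})+y_j(x_{j-1})}{2},
\end{equation}
where $a_j(x,y)$ is $1$ if $|W_{j-1}(x,y)|<L$ and $0$ otherwise. This is a walk on the integers that stops on reaching $\pm L$. The functions $W_{j-1}$ and $a_j$ are symmetric in $x$ and $y$, and depend only on the coordinates with index less than $j$.

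The graph $G$ joins distinct vertices $x,y$ when $W_n(x,y)=L$. We write $G(x,y)\in\{0,1\}$ for its adjacency function. The next lemma expresses that few walks have stopped by time $s$, while nearly all have stopped by time $n$.

\begin{lemma}\label{stopping}
For independent uniformly random $x,y\in V$,
\[
\Prob\bigl(|W_s|=L\bigr)\le2^{-9}\qquad\text{and}\qquad \E\bigl|W_n-L(2G-1)\bigr|\le2^{-10}.
\]
\end{lemma}

\begin{proof}
Given the coordinates with index less than $j$, the signs $x_j(y_{j-1})$ and $y_j(x_{j-1})$ are independent and have mean zero. Hence
\[
\E[W_j^2]=\E[W_{j-1}^2]+\tfrac12\Prob(a_j=1).
\]
It follows that $L^2\,\Prob(|W_s|=L)\le\E[W_s^2]\le s/2$, which is the first bound. It also follows that $L^2\ge\E[W_n^2]\ge\frac n2\Prob(|W_n|<L)$. Now $|W_n-L(2G-1)|$ is at most $2L$, and is zero unless $|W_n|<L$ or $x=y$. As $|V|\ge n$, its mean is at most $2L(2L^2+1)/n\le2^{-10}$.
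\end{proof}

\section{Edge Distribution in the Later Steps}\label{distribution}

The only quasirandomness we need is the following estimate. It is proved in the same way as Lindsey's lemma on Hadamard matrices.

\begin{lemma}\label{tail}
Let $0\le t\le n$ and $f,g:V\to[-1,1]$. For independent uniformly random $x,y\in V$,
\[
\bigl|\E\bigl[(W_n(x,y)-W_t(x,y))f(x)g(y)\bigr]\bigr|\le2k_t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $j>t$, and fix all coordinates of $x$ and $y$ other than $w=x_j$ and $u=y_{j-1}$. Then $f(x)$ depends only on $w$, and $a_j(x,y)g(y)$ is a function $\gamma(u)$ with $|\gamma|\le1$. By the Cauchy--Schwarz inequality and part 2 of Lemma \ref{code},
\[
\bigl(\E_{w,u}[f(x)\gamma(u)w(u)]\bigr)^2\le\E_w\bigl(\E_u[\gamma(u)w(u)]\bigr)^2=\frac1{k_{j-1}^2}\sum_u\gamma(u)^2\le\frac1{k_{j-1}}.
\]
Averaging over the fixed coordinates gives $|\E[a_j(x,y)x_j(y_{j-1})f(x)g(y)]|\le k_{j-1}^{-1/2}$. By symmetry the same holds with $y_j(x_{j-1})$ in place of $x_j(y_{j-1})$. The lemma now follows from \eqref{walk}, since $\sum_{j>t}k_{j-1}^{-1/2}\le2k_t^{-1/2}$.
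\end{proof}

\section{Proof of the Lower Bound}\label{lower}

Fix a partition $\mathscr{P}$ of $V$ with $\irreg(\mathscr{P})\le\epsilon|V|^2$. Split each part into at most $k_0$ nonempty \emph{cells} according to the coordinate with index $0$. Choose $x\in V$ uniformly, and then choose $x'$ uniformly from the cell of $x$. Note that $(x',x)$ has the same distribution as $(x,x')$. Let $(y,y')$ be an independent copy of $(x,x')$. The assumption on $\mathscr{P}$ is used only through the following lemma.

\begin{lemma}\label{test}
For every function $\phi=\phi(x,x',y')$ with values in $[-1,1]$,
\[
\bigl|\E\bigl[(G(x,y)-G(x',y))\phi\bigr]\bigr|\le4k_0\epsilon.
\]
\end{lemma}

\begin{proof}
For $u\in X\in\mathscr{P}$ and $v\in Y\in\mathscr{P}$, let $D(u,v)=G(u,v)-d(X,Y)$. If $C\subset Y$ is a cell, then splitting $X$ according to the sign of the inner sum shows that
\[
\sum_{u\in X}\Bigl|\sum_{v\in C}D(u,v)\Bigr|\le2\irreg(X,Y).
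\]
Given $x,x',y'$, the vertex $y$ is uniform in the cell of $y'$. Averaging over $y$ first, we get
\[
\bigl|\E[D(x,y)\phi]\bigr|\le\frac1{|V|^2}\sum_{\text{cells }C}\ \sum_{u\in V}\Bigl|\sum_{v\in C}D(u,v)\Bigr|\le\frac{2k_0\irreg(\mathscr{P})}{|V|^2}\le2k_0\epsilon.
\]
The same bound holds for $D(x',y)$. Finally, $G(x,y)-G(x',y)=D(x,y)-D(x',y)$, because $x$ and $x'$ lie in the same part.
\end{proof}

Let $\tau$ be the least index at which $x$ and $x'$ differ, with $\tau=n$ if $x=x'$. For $0\le r\le s$, let $q_r=\Prob(\tau\le r)$. By the definition of the cells, $q_0=0$.

\begin{lemma}\label{recursion}
For $1\le r\le s$, we have $q_r\left(\frac14-2q_{r-1}\right)\le2^{-7}$.
\end{lemma}

\begin{proof}
Write $\Delta_j=W_j(x,y)-W_j(x',y)$. Define $h:V\to\{-1,0,1\}$, depending on $x$ and $x'$, by
\[
h(v)=\frac{x_\tau(v_{\tau-1})-x'_\tau(v_{\tau-1})}2\quad\text{if }\tau\le r,\qquad h(v)=0\quad\text{if }\tau>r.
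\]
Lemma \ref{test} with $\phi=h(y')$, together with the second bound of Lemma \ref{stopping}, gives
\begin{equation}\label{whole}
\E[\Delta_nh(y')]\le2L\cdot4k_0\epsilon+2\cdot2^{-10}\le2^{-8}.
\end{equation}
We now estimate separately the contributions of $\Delta_\tau$ and $\Delta_n-\Delta_\tau$ to the left side.

\medskip
\noindent\emph{The steps up to time $\tau$.} Fix $x,x'$ with $\tau=t\le r$. Since $x$ and $x'$ agree in the coordinates with index less than $t$, replacing $x$ by $x'$ changes none of $W_{t-1}(x,y)$, $a_t(x,y)$ and $y_t(x_{t-1})$. So \eqref{walk} gives $\Delta_t=a_t(x,y)h(y)$. We have $h(y')=h(y)$ unless $y_{t-1}\ne y'_{t-1}$, and $a_t(x,y)=1$ unless $|W_s(x,y)|=L$. Therefore
\[
\Delta_th(y')\ge h(y)^2-2\cdot\one\bigl[y_{t-1}\ne y'_{t-1}\bigr]-\one\bigl[|W_s(x,y)|=L\bigr].
\]
Average over $(y,y')$. The mean of $h(y)^2$ is at least $1/4$ by part 1 of Lemma \ref{code}, as $x_t\ne x'_t$. Also $\Prob(y_{t-1}\ne y'_{t-1})\le q_{r-1}$. Averaging next over $(x,x')$, and using the first bound of Lemma \ref{stopping}, we obtain
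\begin{equation}\label{early}
\E[\Delta_\tau h(y')]\ge q_r\left(\tfrac14-2q_{r-1}\right)-2^{-9}.
\end{equation}

\medskip
\noindent\emph{The steps after time $\tau$.} For $1\le t\le r$, we have
\[
\one[\tau=t]\,h(y')=\sum_{u\in\Omega_{t-1}}\left(\one[\tau=t]\,\frac{x_t(u)-x'_t(u)}2\right)\one[y'_{t-1}=u].
\]
Each of the $k_{t-1}$ summands is a function of $(x,x')$ times a function of $y'$. As $(x,x')$ and $(y,y')$ are independent, its conditional expectation given $x,y$ has the form $f(x)g(y)$ with $|f|,|g|\le1$, and likewise given $x',y$. Applying Lemma \ref{tail} to the pairs $(x,y)$ and $(x',y)$ gives
\[
\bigl|\E\bigl[(\Delta_n-\Delta_t)\one[\tau=t]\,h(y')\bigr]\bigr|\le4k_{t-1}k_t^{-1/2}\le4k_{t-1}^{-2}.
\]
Summing over $t$, we obtain
\begin{equation}\label{late}
\bigl|\E[(\Delta_n-\Delta_\tau)h(y')]\bigr|\le8k_0^{-2}\le2^{-15}.
\end{equation}

By \eqref{whole}, \eqref{early} and \eqref{late}, we have $q_r\left(\frac14-2q_{r-1}\right)\le2^{-8}+2^{-9}+2^{-15}<2^{-7}$.
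\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=2^{-52}$. First suppose that $\epsilon\le2^{-25}$, and let $G$ and $\mathscr{P}$ be as above. If $q_{r-1}\le1/16$, then Lemma \ref{recursion} gives $q_r/8\le2^{-7}$, that is, $q_r\le1/16$. Since $q_0=0$, induction gives $q_s\le1/16$. As $\Prob(x_s=w)=1/k_s$ for each $w\in\Omega_s$, and there are at most $k_0|\mathscr{P}|$ cells,
\[
\frac{15}{16}\le\Prob(x_s=x'_s)=\sum_{\text{cells }C}\ \sum_{w\in\Omega_s}\Prob(x\in C,\ x_s=w)\,\Prob(x'_s=w\mid x\in C)\le\frac{k_0|\mathscr{P}|}{k_s}.
\]
Hence $|\mathscr{P}|\ge2^{-10}k_s$. Moreover $k_j\ge2^{10}T(j)$ for all $j\ge1$, since $k_1=2^{64}$ and, inductively, $k_{j+1}\ge2^{128T(j)}\ge2^{10}T(j+1)$. Thus $|\mathscr{P}|\ge T(s)\ge T(\lceil c\epsilon^{-2}\rceil)$.

If $2^{-25}<\epsilon<1/4$, the assertion is just that $M(\epsilon)\ge2$. Take a graph on $N$ vertices whose edges form a clique $K$ of size $\lfloor N/\sqrt2\rfloor$. The sets $A=B=K$ show that the partition with one part has irregularity at least $(1/4-o(1))N^2$, which exceeds $\epsilon N^2$ for large $N$.
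\end{proof}

\section{Concluding Remarks}

Any larger value of $n$ works equally well in the construction, so the graphs witnessing Theorem \ref{main} can be taken arbitrarily large.

\medskip
\noindent{\bf Regularity of degrees}

Define the \emph{degree irregularity} of a partition in the same way as its irregularity, but allowing only $B=Y$ in the maximum. For sufficiently small $\epsilon$, the bound of Theorem \ref{main} holds even for partitions with degree irregularity at most $\epsilon|V|^2$. To see this, we make the initial level visible in the degrees, as is done in \cite{GH}. Take $k_0=2^{30}$ and $\Omega_0=\{1,\ldots,k_0\}$, start the walk at $W_0(x,y)=x_0+y_0$, and assume that $\epsilon$ is small enough that $L\ge2^7k_0$. Let the cells be the parts themselves. The proof changes in three places.
\begin{enumerate}
\item The first bound in Lemma \ref{stopping} increases by $\E[W_0^2]/L^2\le2^{-12}$.
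\item In Lemma \ref{test} we always have $C=Y$, so only the degree irregularity is used, and the bound becomes $4\epsilon$. In particular, the left side of \eqref{whole} is still at most $2^{-8}$.
\item The value $\tau=0$ can now occur. In that case let $h$ be the constant $\operatorname{sign}(x_0-x'_0)$, so that $\Delta_0h(y')\ge1$. By Lemma \ref{tail} with $t=0$, this case adds at most $4k_0^{-1/2}=2^{-13}$ to \eqref{late}.
\end{enumerate}
The errors still total less than $2^{-7}$. So Lemma \ref{recursion} holds for $0\le r\le s$ with $q_{-1}=0$, and $|\mathscr{P}|\ge T(s)$ follows as before.

Garbe and Hladk\'y \cite{GH} call a pair $X,Y$ \emph{$\epsilon$-degular} if all but at most $\epsilon|X|$ vertices of $X$ have degree into $Y$ within $\epsilon|Y|$ of the average, and vice versa. They consider equitable partitions into $m$ parts in which each part is $\epsilon$-degular with at least $(1-\epsilon)m$ others, and show that $m$ may have to be a tower of height $\Omega(\epsilon^{-1/3})$. In such a partition the degular pairs contribute at most $2\epsilon|V|^2$ to the degree irregularity, and the remaining pairs at most $\epsilon m^2(2|V|/m)^2=4\epsilon|V|^2$. The argument above therefore raises the height in their theorem to $\Omega(\epsilon^{-2})$.

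\end{document}
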